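\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\g}{\mathfrak{g}}
\newcommand{\h}{\mathfrak{h}}
\newcommand{\bb}{\mathfrak{b}}
\newcommand{\n}{\mathfrak{n}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fl}{\mathfrak{l}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\gl}{\mathfrak{gl}}
\newcommand{\osp}{\mathfrak{osp}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\cO}{\mathcal{O}}
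\newcommand{\cA}{\mathcal{A}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\sm}{\mathsf{m}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\Se}{\Sigma(\g_{\bar 0})}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\colen}{colen}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{The size of Weyl modules for Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\g$ be a basic Lie superalgebra or $\fsl(n,n)$, $n\ge2$, and let $A$ be a finitely generated commutative $\C$-algebra of positive Krull dimension. For every system of simple roots for which the local Weyl modules of $\g\otimes A$ are finite dimensional, we determine, up to a constant factor, the logarithm of the largest dimension of a local Weyl module of highest weight $\lambda$. The answer is an explicit function of $\lambda$ that does not depend on $A$. For Lie algebras this function is linear. For Lie superalgebras it depends on the Borel subalgebra, and the resulting growth ranges from polynomial to exponential.
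\end{abstract}

\subjclass[2020]{17B65, 17B10}
\keywords{Lie superalgebra, map superalgebra, local Weyl module, growth}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

If $A$ is the coordinate ring of an affine scheme $X$ and $\g$ is a Lie algebra or superalgebra, then $\g\otimes A$ consists of the $\g$-valued functions on $X$. Its finite-dimensional highest weight modules are quotients of the local Weyl modules $W(\psi)$, $\psi\in(\h\otimes A)^*$. These were introduced by Chari and Pressley \cite{CP01} for loop algebras, and by Feigin and Loktev \cite{FL04} for general $X$. When $\g$ is a simple Lie algebra and $X$ is a line, their dimension is multiplicative in the highest weight \cite{CL06,FoL07,Nao12}. Much less is known in several variables. For $\fsl(r)$ and multiples of the first fundamental weight, the modules are governed by diagonal coinvariants, so that Haiman's theorem \cite{Hai02} gives their dimension on the plane \cite{FL04}. For three or more variables, see \cite{Lok10}, and see \cite{Erc26} for recent work on the coinvariants.

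In the super setting, Calixto, Lemay and Savage \cite[Th.~4.12]{CLS19} proved that $W(\psi)$ is finite dimensional if $A$ is finitely generated and the system of simple roots $\Sigma$ satisfies a certain condition. Bagci, Calixto and Macedo \cite{BCM19} then identified the systems for which finite-dimensionality holds. Dimension formulas in one variable have been obtained for $\osp(1,2)$ \cite{FM17} and $\fsl(1,2)$ \cite{BrCM}; see also \cite{Kus18}. The general finiteness proofs show that $W(\psi)$ is a module over a finite-dimensional quotient of $\g\otimes A$, but they do not determine its size.

The purpose of this paper is to replace finite-dimensionality by an estimate of the correct order. Let $\g$ be a basic Lie superalgebra or $\fsl(n,n)$, $n\ge 2$. We assume that every root in $\Sigma$ occurs in the support of an even root. This is weaker than the condition of \cite{CLS19}, and it is necessary (Remark~\ref{rmk:condition}). Let $\Se$ be the set of simple roots of $\g_{\bar0}$. For a highest weight $\lambda$ and $\alpha\in\Se$, put $\lambda_\alpha=\lambda(H_\alpha)$. Let $n_\alpha$ be the least $k\ge0$ such that the support of $\alpha$ is covered by the supports of the roots $\beta\in\Se$ with $\lambda_\beta\le k$, and set
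\[
 \Phi(\lambda)=\sum_{\alpha\in\Se} n_\alpha\log\frac{2\lambda_\alpha}{n_\alpha}.
\]
Our main result (Theorem~\ref{thm:main}) states that, if $A$ is finitely generated and of positive Krull dimension, then
\[
 c\,\Phi(\lambda)\ \le\ \max_{\psi|_\h=\lambda}\ \log\dim W(\psi)\ \le\ C\,\Phi(\lambda)
\]
for all $\lambda$ and all such $\Sigma$, with positive constants $c$ and $C$ independent of $\lambda$. The lower bound is realized at every non-isolated point of $X$.

In particular, $\dim W(\psi)$ is at most exponential in $|\lambda|=\sum_\alpha\lambda_\alpha$. For Lie algebras, $n_\alpha=\lambda_\alpha$, and the growth is exactly exponential. For Lie superalgebras, the supports of even simple roots can overlap, and one small coordinate of $\lambda$ can restrain the others. For example, let $\g$ be $D(2,1;a)$, $F(4)$ or $G(3)$, with a distinguished system and highest root $\theta$. Then the logarithm of the dimension has order $n\log(2|\lambda|/n)$, where $n=\lambda_\theta$ (Corollary~\ref{cor:contact}). For fixed $n$ this is polynomial growth, of degree comparable to $n$ whatever the dimension of $X$.

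The upper bound rests on a general result about cyclic modules (Theorem~\ref{thm:cyclic}). It bounds a cyclic module over a map superalgebra in terms of the subspaces obtained by applying one generator of the superalgebra at a time. This reduces the problem to an exponential bound for $\fsl(2)$. Having no published reference for that bound in an arbitrary number of variables, we prove it in Section~\ref{sec:sl2}. For the lower bound (Proposition~\ref{prop:lower}), we construct functionals on $W(\psi)$ by letting points collide, as in the fusion product of \cite{FL99}. The factors that we fuse need not come from finite-dimensional modules.

The following questions are not settled here.
\begin{enumerate}
\item Our constants $c$ and $C$ are far apart. We do not determine the exact exponential growth rate along a ray of weights.
\item When $\g_{\bar0}$ has a centre, there are nonzero modules $W(\psi)$ for which $\psi$ is not a sum of evaluation functionals. The upper bound applies to them, but we do not prove a matching lower bound for each such $\psi$.
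\end{enumerate}

\section{Preliminaries}

Throughout, $\N=\{0,1,2,\dots\}$, $P=\C[t_1,\dots,t_d]$ with $d\ge1$, and $\cO=\C[[s]]$. We will often use the inequality $\binom{a+b}{b}\le(e(1+a/b))^b$.

\subsection{Commutative algebras}

We write $\colen I$ for the codimension of an ideal $I$. We need the following standard facts; see \cite{HS06} for background.
\begin{enumerate}
\item[(F1)] Let $(R,\sm)$ be a Noetherian local ring of dimension $N$ with infinite residue field. Every $\sm$-primary ideal $I$ has a reduction generated by $N$ elements. Adding elements of $\sm I$ to these generators gives another reduction \cite[Ch.~8]{HS06}.
\item[(F2)] If $I'$ is a reduction, generated by $d$ elements, of a proper ideal $I\subset\C[[t_1,\dots,t_d]]$ of finite codimension, then $\colen I'\le d!\colen I$. This is Lech's inequality \cite{Lec60}, since $\colen I'$ is the multiplicity of $I$.
\item[(F3)] Let $S$ be the ring of convergent power series in $N$ variables, and let $Q$ be a reduction, generated by $N$ elements, of a proper ideal $J\subset S$. Suppose that $F\in S$ satisfies $\ord_\gamma F\ge N\ord_\gamma J$ for every analytic arc $\gamma\colon(\C,0)\to(\C^N,0)$. Then $F\in Q$. Indeed, $F$ is integral over $J^N$, and hence over $Q^N$, by the arc criterion \cite{LT08}, and the Brian\c{c}on--Skoda theorem \cite{BS74} applies.
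\end{enumerate}
Filtering by powers shows that $\colen I^k\le k^d\colen I$ if $I$ is generated by $d$ elements.

The next lemma is a known linear analogue of Kneser's addition theorem (cf.\ \cite{HLX02,MZ15}). We recall the usual argument. Here $VV'$ denotes the span of all products.

\begin{lemma}\label{lem:kneser}
Let $V,V'$ be subspaces of the algebra $\C^{n+1}$, both containing $1$. If the only idempotents in $VV'$ are $0$ and $1$, then $\dim VV'\ge\dim V+\dim V'-1$.
\end{lemma}

\begin{proof}
We use induction on $\dim V'$. The units in $V$ span $V$. If $uV'\subseteq V$ for all of these units $u$, then $V$ contains the algebra generated by $V'$. This algebra is spanned by idempotents, so $V'=\C$ and we are done. Otherwise, choose $u$ with $uV'\not\subseteq V$, and pass to the pair $V+uV'$, $V'\cap u^{-1}V$. Both spaces contain $1$, their product lies in $VV'$, the sum of the dimensions is unchanged, and the second space is smaller than $V'$.
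\end{proof}

\subsection{Lie superalgebras}

Let $\g$ be a basic Lie superalgebra (possibly a simple Lie algebra) or $\fsl(n,n)$, $n\ge2$. Fix a system of simple roots $\Sigma$, with triangular decomposition $\g=\n^-\oplus\h\oplus\n^+$, and put $\bb=\h\oplus\n^+$. For $\fsl(n,n)$ and its simple quotient, the roots and root vectors are taken from $\gl(n,n)$. We refer to \cite{Mus12} for the structure theory.

For a positive root $\gamma$, let $X_\gamma$ and $Y_\gamma$ be root vectors for $\gamma$ and $-\gamma$, and let $\supp\gamma\subseteq\Sigma$ be the set of simple roots occurring in $\gamma$. For $\alpha\in\Se$, we normalize so that $X_\alpha$, $Y_\alpha$ and $H_\alpha=[X_\alpha,Y_\alpha]$ form an $\fsl(2)$-triple.

Let $\Lambda^+$ be the set of highest weights of finite-dimensional irreducible $\g$-modules. For $\lambda\in\Lambda^+$, let $V(\lambda)$ be such a module. Then $\lambda_\alpha:=\lambda(H_\alpha)\in\N$ for all $\alpha\in\Se$, and we put $|\lambda|=\sum_{\alpha\in\Se}\lambda_\alpha$. We extend $\lambda$ to $\bb$ by zero on $\n^+$.

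\begin{lemma}\label{lem:support}
Let $Z\subseteq\Se$, and let $\q$ be the subalgebra generated by $\bb$ and the $Y_\alpha$, $\alpha\in Z$. For a positive root $\gamma$, we have $Y_\gamma\in\q$ if and only if $\supp\gamma\subseteq\bigcup_{\alpha\in Z}\supp\alpha$.
\end{lemma}

\begin{proof}
The vectors $Y_\gamma$ with $\gamma$ supported in this union span a subalgebra together with $\bb$. This gives one implication. Since $Y_\gamma$ lies in the subalgebra generated by the $Y_\beta$, $\beta\in\supp\gamma$, the other implication follows once we show that $Y_\gamma\in\q$ forces $Y_\beta\in\q$ for all $\beta\in\supp\gamma$.

If $\gamma$ is not simple, then $[X_\beta,Y_\gamma]\neq0$ for some $\beta\in\Sigma$, and so $Y_{\gamma-\beta}\in\q$. The invariant form gives $(X_\beta,[X_{\gamma-\beta},Y_\gamma])=\pm(X_{\gamma-\beta},[X_\beta,Y_\gamma])\ne0$. Hence $Y_\beta\in\q$ as well, and we conclude by induction on the height of $\gamma$.
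\end{proof}

We will consider systems of simple roots such that
\begin{equation}\label{eq:condition}
 \Sigma=\textstyle\bigcup_{\alpha\in\Se}\supp\alpha .
\end{equation}
By Lemma~\ref{lem:support}, this says that $\bb$ and the $Y_\alpha$, $\alpha\in\Se$, generate $\g$.

\begin{defn}[The function $\Phi$]\label{def:Phi}
For $\lambda\in\Lambda^+$ and $k\in\N$, let $\p_k$ be the subalgebra generated by $\bb$ and the $Y_\beta$ with $\beta\in\Se$ and $\lambda_\beta\le k$. For $\alpha\in\Se$, put $n_\alpha=\min\{k\mid Y_\alpha\in\p_k\}$, so that $n_\alpha\le\lambda_\alpha$. Define
\[
 \Phi(\lambda)=\sum_{\alpha\in\Se}n_\alpha\log(2\lambda_\alpha/n_\alpha),
\]
where a term with $n_\alpha=0$ is zero.
\end{defn}

By Lemma~\ref{lem:support}, this agrees with the definition in the introduction.

\subsection{Nilpotent Lie algebras}

A qualitative form of the next lemma follows from the theory of horizontally polynomial functions \cite{AL}. We need a linear bound. We obtain it by propagating orders of vanishing along chains of curves, in the manner of Nadel \cite{Nad91}.

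\begin{lemma}\label{lem:nilpotent}
For each $r\ge1$ there is an integer $c_0\ge1$ with the following property. Let $\mathfrak f$ be a nilpotent Lie algebra of class at most $r$, generated by $y_1,\dots,y_k$ with $k\le r$, and let $z$ be an iterated bracket of the $y_i$. Then
\[
 z^m\in\sum_{i=1}^kU(\mathfrak f)\,y_i^{\lceil m/c_0\rceil}\quad\text{for all }m\ge1.
\]
\end{lemma}

\begin{proof}
We may fix $k$ and assume that $\mathfrak f$ is free nilpotent of class $r$, graded by $\deg y_i=1$. Let $G$ be the corresponding unipotent group. There is an $\ell$ such that every element of $G$ is a product of $\ell$ elements of the subgroups $\exp(\C y_i)$ \cite[Prop.~2.2]{Bor91}. Put $c_0=r\ell$ and $p=\lceil m/c_0\rceil$.

The graded dual of $U(\mathfrak f)$ is $\C[G]$, on which $U(\mathfrak f)$ acts by left-invariant operators. If the assertion fails, there is a nonzero homogeneous $f\in\C[G]$, of degree at least $m$, with $y_i^pf=0$ for all $i$. This function vanishes at the identity to order at least $m/r>\ell(p-1)$.

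For each right-invariant differential operator $\xi$, we have $y_i^p\xi f=0$. Thus $\xi f$ has degree less than $p$ on every line $g\exp(\C y_i)$. Suppose that $f$ vanishes to order at least $j\ge p$ at $g$. If $\xi$ has order at most $j-p$, then $\xi f$ vanishes to order at least $p$ at $g$, and therefore vanishes on the whole line. So $f$ vanishes to order at least $j-(p-1)$ at every point of the line. After $\ell$ steps we find that $f$ vanishes everywhere, a contradiction.
\end{proof}

\section{Global Weyl modules for \texorpdfstring{$\fsl(2)$}{sl(2)}}\label{sec:sl2}

In this section we bound the number of generators of a global Weyl module for $\fsl(2)\otimes P$ over its highest weight algebra. We regard $P^{\otimes n}$ as the polynomial functions of $n\ge1$ points of $\C^d$. Let $J$ be the ideal generated by the $S_n$-invariant polynomials without constant term.

\begin{prop}\label{prop:coinv}
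There is a constant $\kappa\ge1$, depending only on $d$, such that $P^{\otimes n}/J$ is a quotient of a direct sum of at most $\kappa^n$ copies of the regular representation of $S_n$.
\end{prop}

For $d=1$ this is classical, and for $d=2$ it follows from \cite{Hai02}. We begin the general proof with a reduction.

Put $N=nd$, and let $S\supset P^{\otimes n}$ be the ring of convergent power series. By (F1), the maximal ideal of $S^{S_n}$ has a reduction $(\theta_1,\dots,\theta_N)$. Then $Q=\sum_i\theta_iS$ is a reduction of $JS$. The ring $S$ is a finite free module over $\C\{\theta_1,\dots,\theta_N\}$, and so are its isotypic components. By the normal basis theorem, their ranks are proportional to those in the regular representation. Hence $S/Q$ is a direct sum of $\rho$ regular representations, where $\rho$ is the dimension of its alternating part. Since $S/Q$ surjects onto $P^{\otimes n}/J$, it suffices to prove that $\rho\le\kappa^n$.

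As $S/J^NS$ is finite dimensional, (F3) provides a \emph{finite} set $\Gamma$ of nonconstant arcs such that
\begin{equation}\label{eq:arcs}
 \ord_\gamma F\ge N\ord_\gamma J\ \text{ for all }\gamma\in\Gamma\quad\Longrightarrow\quad F\in Q.
\end{equation}
An arc $\gamma\in\Gamma$ consists of points $x_1,\dots,x_n\in(s\cO)^d$. We put $x_0=0$, and let $v=\ord/\ord_\gamma J$, a valuation on $\cO$. Writing $t=(t_1,\dots,t_d)$, define ideals
\[
 I_a=\{f\in\cO[[t]]\mid v(f(x_i))\ge a\text{ for }0\le i\le n\},\qquad a>0.
\]
These depend on $\gamma$ and satisfy $I_aI_b\subseteq I_{a+b}$. A bar will denote reduction modulo $s$. Note that $\bar I_a$ is a proper ideal of $\C[[t]]$.

Let $L$ be the least power of $2$ with $L\ge N$, and let $\cD=\{1,2,4,\dots,L\}$. The $n$-th power of each coordinate function on $(\C^d)^n$ lies in $J$. Therefore $t_1,\dots,t_d\in I_{1/L}$.

\begin{lemma}\label{lem:colength}
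For $q\in\cD$, we have $\colen\bar I_{1/q}\le2L/q$.
\end{lemma}

\begin{proof}
Put $\nu=\ord_\gamma J$ and $k=\lceil\nu/q\rceil$. Let $B\subseteq\cO^{n+1}$ be the image of $f\mapsto(f(x_0),\dots,f(x_n))$, so that $I_{1/q}$ is the preimage of $s^k\cO^{n+1}$. Choose a basis $e_0,\dots,e_n$ of $\cO^{n+1}$ with $B=\bigoplus_js^{m_j}\cO e_j$, where $m_j\in\N\cup\{\infty\}$. Then $\colen\bar I_{1/q}$ is the number of $j$ with $m_j<k$. This is also the dimension of the reduction $V\subseteq\C^{n+1}$ of $\cO^{n+1}\cap s^{1-k}B$. Note that $1\in V$.

Consider the linear form $\tau(y)=y_1+\dots+y_n-ny_0$. Since power sums lie in $J$, we have $\tau(B)\subseteq s^\nu\cO$. As $B$ is an algebra and $q(k-1)<\nu$, the form $\tau$ vanishes on $V^q$. But $\tau$ is nonzero on every idempotent other than $0$ and $1$. Applying Lemma~\ref{lem:kneser} repeatedly, we get $n+1\ge1+q(\dim V-1)$. Thus $\dim V\le1+n/q\le2L/q$.
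\end{proof}

\begin{lemma}\label{lem:ci}
There are subspaces $G_q\subset P$ of dimension $3^dd!\,L/q$, for $q\in\cD\setminus\{L\}$, with the following property. For each $\gamma\in\Gamma$ and $q\in\cD$, there is a $d$-tuple $g_q$ of elements of $I_{1/q}$ such that
\begin{enumerate}
\item $g_L=t$, and $g_q\in(G_q\otimes\cO)^d$ for $q<L$;
\item the ideal $\fa_q\subseteq\cO[[t]]$ generated by $g_q$ satisfies $\colen\bar\fa_q\le2\,d!\,L/q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use descending induction on $q$, the case $q=L$ being clear. For $q<L$, we have $\colen\bar\fa_{2q}^{\,3}\le3^dd!\,L/q$. A generic space $G_q$ of this dimension, consisting of polynomials of some large bounded degree, surjects onto $\C[[t]]/\bar\fa_{2q}^{\,3}$ for all of the finitely many $\gamma\in\Gamma$. By $s$-adic completeness, $\cO[[t]]=G_q\otimes\cO+\fa_{2q}^3$.

Choose $d$ elements of $I_{1/q}$ whose images generate a reduction of $\bar I_{1/q}$. Adding elements of $\fa_{2q}^3\subseteq\fa_{2q}I_{1/q}$, we can move them into $G_q\otimes\cO$. By (F1), their images still generate a reduction. Now apply (F2) and Lemma~\ref{lem:colength}.
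\end{proof}

Let $\delta_i\colon P\to\cO$ be evaluation at $x_i$. For a linear map $\varphi\colon P\to\cO$, let $v(\varphi)$ be the least valuation of a value of $\varphi$.

\begin{lemma}\label{lem:wedge}
For each $\ell\in\cD$, there is a subspace $\Omega_\ell$ of the exterior algebra of $P^*$ with $\log\dim\Omega_\ell\le c_1(L/\ell)\log(2\ell)$, where $c_1$ depends only on $d$, and with the following property. For each $\gamma\in\Gamma$, there is an $\cO$-submodule $E_\ell\subseteq P^*\otimes\cO$ such that
\begin{enumerate}
\item for $1\le i\le n$, some $\varphi_{i,\ell}\in E_\ell$ satisfies $v(\delta_i-\varphi_{i,\ell})\ge\ell$;
\item every wedge product of at most $3L/\ell$ elements of $E_\ell$ lies in $\Omega_\ell\otimes\cO$.
\end{enumerate}
\end{lemma}

\begin{proof}
In this proof, $q$ and $q'$ range over the elements of $\cD$ that are at least $\ell$. Put $P'=P/(t)^{\ell L}$ and
\[
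 \fc_q=\sum_{q'\ge q}\fa_{q'}^{\ell q'}\subseteq I_\ell .
\]
Then $\fc_L=(t)^{\ell L}$, and $\colen\bar\fc_q\le(\ell q)^d\cdot2\,d!\,L/q\le R_q:=2\,d!\,q^{2d-1}L$. For $q<L$, put $r_q=\dim\bar\fc_q/\bar\fc_{2q}\le R_{2q}$. Also put $r=\colen\bar\fc_\ell\le R_\ell$. These numbers depend on $\gamma$.

Choose generic elements $h_{q,j,\ba}$ and $u_j$ in the space of polynomials of degree less than $\ell L$, independently of $\gamma$. For a $d$-tuple $g$, set
\[
 b_{q,j}(g)=\sum_{\ba\in\N^d,\ a_1+\dots+a_d=\ell q}h_{q,j,\ba}\,g^\ba .
\]
By genericity, for every $\gamma\in\Gamma$, the elements $b_{q,j}(\bar g_q)$ with $j\le r_q$ form a basis of $\bar\fc_q/\bar\fc_{2q}$, and $u_1,\dots,u_r$ form a basis of $\C[[t]]/\bar\fc_\ell$. Hence the $b_{q,j}(g_q)$, for $q<L$ and $j\le r_q$, together with $u_1,\dots,u_r$, form an $\cO$-basis of $P'\otimes\cO$. Let $E_\ell$ be the span of the dual basis vectors $u_1^*,\dots,u_r^*$. Since $f-\sum_ju_j^*(f)u_j\in\fc_\ell\subseteq I_\ell$ for all $f\in P$, the element $\varphi_{i,\ell}=\sum_ju_j(x_i)u_j^*$ satisfies (1).

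Let $T\subseteq\{1,\dots,r\}$ with $|T|\le3L/\ell$. Fix a volume form on $P'$, and use it to identify the exterior algebras of $P'$ and of its dual. Up to a unit of $\cO$, the product $\bigwedge_{j\in T}u_j^*$ then equals
\[
 \bigwedge_{q<L}\ \bigwedge_{j\le r_q}b_{q,j}(g_q)\ \wedge\bigwedge_{j\le r,\ j\notin T}u_j .
\]
This is the value at $(g_q)_q$ of a polynomial map on $\prod_{q<L}G_q^d$ with complex coefficients. The map depends only on $T$ and the $r_q$, since these determine $r=\dim P'-\sum_qr_q$. It is homogeneous of degree $\ell qr_q\le q^2R_{2q}$ in $g_q$.

Let $\Omega_\ell$ be the span of the coefficients of all these maps. Then (2) holds. A coefficient is specified by $T$ and by one monomial for each $q$, whose degree determines $r_q$. Therefore
\[
 \dim\Omega_\ell\le\binom{R_\ell+3L/\ell}{3L/\ell}\prod_{\ell\le q<L}\binom{q^2R_{2q}+d\dim G_q}{d\dim G_q}.
\]
The factor indexed by $q$ has logarithm $O((L/q)\log(2q))$, and the first factor has logarithm $O((L/\ell)\log(2\ell))$, with constants depending only on $d$. Summing over powers of two gives the bound.
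\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:coinv}]
Put $\Omega=\Omega_1\wedge\Omega_2\wedge\Omega_4\wedge\dots\wedge\Omega_L$. Since $L<2nd$ and $\sum_{\ell\in\cD}\log(2\ell)/\ell$ is bounded, we have $\dim\Omega\le\kappa^n$ for some $\kappa$ depending only on $d$. Let $F\in P^{\otimes n}$ be an alternating polynomial annihilated by the degree $n$ components of the elements of $\Omega$. We claim that $F\in Q$. This will give $\rho\le\kappa^n$.

Fix $\gamma\in\Gamma$, and write
\[
 \delta_i=\varphi_{i,1}+\sum_{\ell\in\cD,\ \ell<L}(\varphi_{i,2\ell}-\varphi_{i,\ell})+(\delta_i-\varphi_{i,L}).
\]
Give the summands the weights $0$, $\ell$ and $L$, respectively. The valuation of each summand is at least its weight. Now expand $F(x_1,\dots,x_n)=\langle F,\delta_1\wedge\dots\wedge\delta_n\rangle$.

Terms of total weight at least $L$ have valuation at least $L\ge N$. Any other term has no factor of weight $L$, and fewer than $L/\ell$ factors of weight $\ell$ for each $\ell\in\cD$. Expanding its differences gives wedge products with at most $2L/\ell+L/\ell$ factors from $E_\ell$ for $\ell\ge2$, and at most $n\le L$ factors from $E_1$. These products lie in $\Omega\otimes\cO$, so they pair to zero with $F$. Thus $v(F(x_1,\dots,x_n))\ge N$, and the claim follows from \eqref{eq:arcs}.
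\end{proof}

\begin{cor}\label{cor:sl2}
Let $X,H,Y$ be the standard basis of $\fsl(2)$, and let $\chi\in P^*$ satisfy $\chi(1)=n\in\N$. Suppose that an $\fsl(2)\otimes P$-module $M$ is generated by a vector $w$ with
\[
 (X\otimes a)w=0,\quad(H\otimes a)w=\chi(a)w\quad(a\in P),\qquad Y^{n+1}w=0.
\]
Then $\dim M\le(2\kappa)^n$, and every product of more than $n$ elements of $Y\otimes P$ annihilates $w$.
\end{cor}

\begin{proof}
The module $M$ is locally finite over $\fsl(2)$, with weights at most $n$. So its weights lie in $[-n,n]$, which proves the second assertion and the case $n=0$. It also shows that $M$ is a quotient of the global Weyl module of highest weight $n$. By \cite[\S2.1]{FL04}, the latter is
\[
 \mathcal W=\big((\C^2)^{\otimes n}\otimes P^{\otimes n}\big)^{S_n},
\]
generated by the $n$-th tensor power of a highest weight vector of $\C^2$.

Multiplication by $R=(P^{\otimes n})^{S_n}$ commutes with $\fsl(2)\otimes P$, and $H\otimes a$ acts on the generator as multiplication by $p_a=\sum_ia(x_i)$. Hence $(p_a-\chi(a))\mathcal W$ maps to zero in $M$. The $p_a$ generate the algebra $R$, so $M$ is spanned by the images of any set of $R$-module generators of $\mathcal W$. By the graded Nakayama lemma and Proposition~\ref{prop:coinv}, there is such a set of size $\dim((\C^2)^{\otimes n}\otimes P^{\otimes n}/J)^{S_n}\le2^n\kappa^n$.
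\end{proof}

\section{Cyclic modules}

In this section, $\fa$ is an arbitrary finite-dimensional Lie superalgebra. We write $U_{\le m}$ for the terms of the PBW filtration.

\begin{thm}\label{thm:cyclic}
Fix a finite set of homogeneous generators of $\fa$. There is a positive integer $c$, depending only on $\fa$, these generators and $d$, with the following property. Let $M$ be an $\fa\otimes P$-module generated by a homogeneous vector $w\ne0$. Suppose that, for each generator $y$, the products of elements of $y\otimes P$ applied to $w$ (including $w$ itself) span a space of dimension at most $D$. Then:
\begin{enumerate}
\item\label{it:growth} $\displaystyle\dim U_{\le m}(\fa\otimes P)w\le D^c\binom{cm+\sigma}{\sigma}$ for all $m\in\N$, where $\sigma=\lfloor c\log D\rfloor$;
\item\label{it:odd} $\dim M\le D^c\dim U(\fa_{\bar0}\otimes P)w$;
\item\label{it:even} if $\fa$ is a Lie algebra, then $\dim M\le D^c$.
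\end{enumerate}
\end{thm}

\begin{proof}
We will degenerate $\fa\otimes P$ so that two generators interact only when their exponents are close, and then count monomials.

\smallskip
\emph{Step 1: the filtration.}
We may assume that the generators are linearly independent. Extend them to a basis of $\fa$ consisting of iterated brackets $z$, of lengths $k(z)\le r$, such that those with $k(z)\le k$ span all brackets of length at most $k$.

For $\ba\in\N^d$, put $Q(\ba)=a_1^2+\dots+a_d^2+\eta_\ba$. Here $0<\eta_\ba<1$, and the $\eta_\ba$ are chosen so that the numbers $Q(\ba)$ are linearly independent over $\mathbb Q$. Let
\[
 Q_k(\be)=\min\{Q(\ba_1)+\dots+Q(\ba_k)\mid\ba_1+\dots+\ba_k=\be\}.
\]
If $\ba$ and $\ba'$ differ by at least $2$ in some coordinate, then moving one unit from the larger entry to the smaller lowers the sum of squares by at least $2$. Hence
\begin{equation}\label{eq:convex}
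 Q_2(\ba+\ba')<Q(\ba)+Q(\ba')\quad\text{in that case.}
\end{equation}
In particular, in a splitting that attains $Q_k(\be)$, the $j$-th coordinate of each $\ba_i$ is $\lfloor e_j/k\rfloor$ or $\lfloor e_j/k\rfloor+1$.

Give $z\otimes t^\be$ the degree $(k(z),Q_{k(z)}(\be))$, and order degrees lexicographically. The degrees generate a well-ordered monoid. Since $Q_{k+k'}(\be+\be')\le Q_k(\be)+Q_{k'}(\be')$, we obtain a filtration of the Lie superalgebra $\fa\otimes P$, and hence of its enveloping algebra and of $M$. Let $\fl=\gr(\fa\otimes P)$, a nilpotent Lie superalgebra of class at most $r$. Then $\gr M$ is an $\fl$-module generated by the symbol $\bar w$ of $w$, and $\dim\gr M=\dim M$. Write $z[\be]\in\fl$ for the symbol of $z\otimes t^\be$. We record three properties.
\begin{enumerate}
\item[(P1)] If $z$ is a bracket of generators $y_1,\dots,y_k$, where $k=k(z)$, and $\ba_1,\dots,\ba_k$ attain $Q_k(\be)$, then $z[\be]$ is the same bracket of $y_1[\ba_1],\dots,y_k[\ba_k]$. Indeed, the degrees agree.
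\item[(P2)] If $y,y'$ are generators and $\ba,\ba'$ differ by at least $2$ in some coordinate, then $y[\ba]$ and $y'[\ba']$ supercommute. This follows from \eqref{eq:convex}.
\item[(P3)] For a generator $y$, there are at most $D$ multisets $\{\ba_1,\dots,\ba_p\}$ such that the product of the $y[\ba_i]$, in some order, does not annihilate $\bar w$. Indeed, different multisets give vectors of different degrees. These lift to linearly independent vectors in a space of dimension at most $D$.
\end{enumerate}

\smallskip
\emph{Step 2: blocks.}
A \emph{block} is the set of elements $z[\be]$, where $z$ is fixed and $\be$ runs over one residue class modulo $3k(z)$. The number $b$ of blocks is at most $(3r)^d\dim\fa$.

Fix a block, with $z$ a bracket of $y_1,\dots,y_k$. For each $\be$ in the block, let $\ba_1(\be),\dots,\ba_k(\be)$ attain $Q_k(\be)$. Put $y_{i,\be}=y_i[\ba_i(\be)]$, and let $U_\be\subseteq U(\fl)$ be the subalgebra generated by $y_{1,\be},\dots,y_{k,\be}$. If $\be\ne\be'$, then $\lfloor e_j/k\rfloor$ and $\lfloor e'_j/k\rfloor$ differ by at least $3$ for some $j$. So $\ba_i(\be)$ and $\ba_{i'}(\be')$ differ by at least $2$ in that coordinate, for all $i,i'$. Thus each map $\be\mapsto\ba_i(\be)$ is injective, and $U_\be$ and $U_{\be'}$ supercommute by (P2). By (P1), we have $z[\be]\in U_\be$.

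Consider a monomial $\prod_{\be\in T}z[\be]^{m_\be}$ in the block, with all $m_\be\ge1$, and with all $m_\be=1$ if $z$ is odd. We call $T$ its \emph{support}, and say that the monomial \emph{survives} if it does not annihilate $\bar w$. By (P1), we have
\begin{equation}\label{eq:left-ideal}
 z[\be]^{m_\be}\in\sum_{i=1}^kU_\be\,y_{i,\be}^{\,p_\be}
\end{equation}
with $p_\be=1$. If $\fa$ is a Lie algebra, then Lemma~\ref{lem:nilpotent} shows that \eqref{eq:left-ideal} also holds with $p_\be=\lceil m_\be/c_0\rceil$.

Suppose that the monomial survives. Substitute \eqref{eq:left-ideal}, expand, and use the fact that factors belonging to different $\be$ supercommute. We obtain a partition $T=T_1\sqcup\dots\sqcup T_k$ such that
\[
 \prod_{\be\in T_i}y_{i,\be}^{\,p_\be}\ \bar w\ne0\quad\text{for }i=1,\dots,k.
\]
By (P3) and the injectivity of the maps $\ba_i$, there are at most $D^r$ possibilities for $(T,(p_\be)_{\be\in T})$.

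Taking $p_\be=1$, we see that the surviving monomials of the block have at most $D^r$ supports. Deleting factors from a surviving monomial leaves a surviving monomial, so every subset of such a support is again one. Hence $|T|\le r\log_2D$. If $\fa$ is a Lie algebra, then each $p_\be$ leaves at most $c_0$ choices for $m_\be$. In that case the block has at most $D^rc_0^{\,r\log_2D}$ surviving monomials.

\smallskip
\emph{Step 3: counting.}
Let $R$ be the associated graded space of $\gr M$ for the filtration $U_{\le m}(\fl)\bar w$. It is a quotient of the supersymmetric algebra of $\fl$, and every block monomial that does not survive is zero in $R$. So $R$ is spanned by products of surviving monomials, one from each block. This proves \eqref{it:even}.

These products have at most $D^{rb}$ supports, each of size at most $\sigma_0=\lfloor rb\log_2D\rfloor$. The space $U_{\le m}(\fa\otimes P)w$ lies in the part of $M$ whose degrees have first coordinate at most $rm$. The corresponding part of $\gr M$ lies in $U_{\le rm}(\fl)\bar w$, which has dimension at most $D^{rb}\binom{rm+\sigma_0}{\sigma_0}$. This proves \eqref{it:growth}.

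Finally, a monomial in odd elements is determined by its support. Thus $\dim R\le D^{rb}\dim R'$, where $R'$ is the span of the monomials in even elements. Such monomials, if linearly independent in $R$, give linearly independent homogeneous vectors of $\gr M$. These lift to linearly independent vectors of $U(\fa_{\bar0}\otimes P)w$. This proves \eqref{it:odd}.
\end{proof}

\section{Local Weyl modules}

From now on, $A$ is a commutative unital $\C$-algebra generated by $d$ elements. We regard $\g\otimes A$-modules as $\g\otimes P$-modules through a surjection $P\to A$, and we identify $\g$ with $\g\otimes1$.

\begin{defn}[Local Weyl module, {\cite[Def.~4.1]{CLS19}}]
Let $\psi\in(\h\otimes A)^*$ with $\lambda=\psi|_\h\in\Lambda^+$. The \emph{local Weyl module} $W(\psi)$ has an even generator $w_\psi$ and the defining relations
\[
 (\n^+\otimes A)w_\psi=0,\qquad xw_\psi=\psi(x)w_\psi\quad(x\in\h\otimes A),\qquad Y_\alpha^{\lambda_\alpha+1}w_\psi=0\quad(\alpha\in\Se).
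\]
\end{defn}

\begin{rmk}\label{rmk:condition}
The hypothesis of \cite[Th.~4.12]{CLS19} is that every odd simple root can be added to some positive odd root to give a root. This implies \eqref{eq:condition}. Condition \eqref{eq:condition} holds for all $\Sigma$ when $\g$ is of type II, because $\g_{\bar1}$ is then irreducible over $\g_{\bar0}$.

If \eqref{eq:condition} fails, then $\bb$ and $\g_{\bar0}$ generate a proper subalgebra $\q$, and the module induced from the $\q\otimes A$-module $U(\q\otimes A)w_\psi$ is a quotient of $W(\psi)$. Thus, if $\dim_\C A=\infty$, every nonzero local Weyl module is infinite dimensional. This is the obstruction identified in \cite{BCM19}.
\end{rmk}

\begin{prop}\label{prop:upper}
Suppose that $\Sigma$ satisfies \eqref{eq:condition}. There is a constant $C$, depending only on $\g$, $\Sigma$ and $d$, such that $\dim W(\psi)\le e^{C\Phi(\lambda)}$ whenever $\lambda=\psi|_\h\in\Lambda^+$.
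\end{prop}

\begin{proof}
Assume that $w=w_\psi\ne0$. For $\alpha\in\Se$, put $D_\alpha=\dim U(Y_\alpha\otimes P)w$. By Corollary~\ref{cor:sl2}, we have $D_\alpha\le(2\kappa)^{\lambda_\alpha}$. Fix a homogeneous basis of $\bb$. For each element $x$ of this basis, $x\otimes P$ preserves the line $\C w$.

Fix $\alpha\in\Se$ and put $n=n_\alpha$. The subalgebra $\p_n$ contains $Y_\alpha$. It is generated by our basis of $\bb$ and the $Y_\beta$ with $\lambda_\beta\le n$. So Theorem~\ref{thm:cyclic} applies to $U(\p_n\otimes P)w$, with $D=(2\kappa)^n$. Only finitely many generating sets arise in this way, and so $c$ can be chosen independently of $\lambda$. By Corollary~\ref{cor:sl2},
\[
 U(Y_\alpha\otimes P)w\subseteq U_{\le\lambda_\alpha}(\p_n\otimes P)w .
\]
Theorem~\ref{thm:cyclic}\eqref{it:growth} now gives
\[
 D_\alpha\le(2\kappa)^{cn}\binom{c\lambda_\alpha+c'n}{c'n},\qquad c'=\lceil c\log(2\kappa)\rceil.
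\]
If $n=0$, this says that $D_\alpha=1$. If $1\le n\le\lambda_\alpha$, it gives $\log D_\alpha\le C'n\log(2\lambda_\alpha/n)$, where $C'$ depends only on $\g$, $\Sigma$ and $d$. Hence $D'=\max_\alpha D_\alpha$ satisfies $\log D'\le C'\Phi(\lambda)$.

The Lie algebra $\g_{\bar0}$ is generated by $\bb_{\bar0}$ and the $Y_\alpha$, $\alpha\in\Se$. So Theorem~\ref{thm:cyclic}\eqref{it:even} bounds $\dim U(\g_{\bar0}\otimes P)w$ by a fixed power of $D'$. By \eqref{eq:condition}, $\g$ is generated by $\bb$ and the same $Y_\alpha$. Therefore Theorem~\ref{thm:cyclic}\eqref{it:odd} bounds $\dim W(\psi)$ by a fixed power of $D'$ as well.
\end{proof}

For the lower bound we work with linear functionals. Given a Lie superalgebra $\fl$ and a commutative $\C$-algebra $K$, let $\cA(\fl,K)$ be the space of linear maps $U(\fl)\to K$ that vanish on odd elements. It is a commutative algebra under convolution, and $\fl_{\bar0}$ acts on it by derivations via $(x\varphi)(\xi)=\varphi(\xi x)$. We use the following terminology.
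\begin{itemize}
\item For a subalgebra $\q\subseteq\fl$, an element $\varphi$ has \emph{$\q$-weight} $\chi$ if $\varphi(\xi x)=\chi(x)\varphi(\xi)$ for all $x\in\q$ and $\xi\in U(\fl)$.
\item For $\fl=\g$ or $\fl=\g\otimes A$, and $\beta\in\Se$, an element $\varphi$ is \emph{$\beta$-finite} if it is annihilated by a power of $Y_\beta$.
\item An element $\varphi\in\cA(\g,\C)$ has \emph{depth} $\nu\in\h^*$ if it vanishes on every adjoint weight space of $U(\g)$ other than that of weight $-\nu$.
\end{itemize}
Weights and depths add under multiplication, and the $\beta$-finite elements form a subalgebra. If $\varphi(1)=1$, then $\varphi$ is invertible, with inverse $\sum_{j\ge0}(1-\varphi)^j$. If in addition $\varphi$ has depth $0$ and $\bb_{\bar0}$-weight $\omega$, then $\varphi^{-1}$ has depth $0$ and $\bb_{\bar0}$-weight $-\omega$.

For $\beta\in\Se$, let $h_\beta\in\h\cap[\g_{\bar0},\g_{\bar0}]$ be the fundamental coweight, so that $\alpha(h_\beta)=\delta_{\alpha\beta}$ for $\alpha\in\Se$. Fix an integer $m_0\ge1$ that, for each $\beta$, is at least the sum of the absolute values of the eigenvalues of $h_\beta$ on $\g_{\bar1}$, counted with multiplicity. These eigenvalues are rational.

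\begin{lemma}\label{lem:finite}
Suppose that $\varphi\in\cA(\g,\C)$ has $\bb_{\bar0}$-weight $\omega$ and depth $\nu$, with $\nu(h_\beta)\in\N$. If $\omega(H_\beta)$ is an integer and $\omega(H_\beta)\ge\nu(h_\beta)+m_0$, then $\varphi$ is $\beta$-finite.
\end{lemma}

\begin{proof}
We can view $\varphi$ as a functional on $U(\g)\otimes_{U(\bb_{\bar0})}\C_\omega$, supported on the weight $\omega-\nu$. Put $m=\omega(H_\beta)$. The vector $u=Y_\beta^{m+1}\otimes1$ is annihilated by $\n^+_{\bar0}$. By the PBW Theorem, $U(\g)u$ is spanned by square-free monomials in a weight basis of $\g_{\bar1}$ applied to $U(\n^-_{\bar0})u$. So each of its weights $\omega+\eta$ satisfies $\eta(h_\beta)\le m_0-m-1<-\nu(h_\beta)$. Hence $\varphi$ vanishes on $U(\g)u$, which means that $Y_\beta^{m+1}\varphi=0$.
\end{proof}

For a maximal ideal $\sm$ of $A$, let $\ev\colon A\to A/\sm=\C$ be the quotient map, and put $\psi_{\lambda,\sm}=\lambda\otimes\ev$. We call $\sm$ \emph{non-isolated} if it is not a minimal prime.

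\begin{prop}\label{prop:lower}
Let $\sm$ be non-isolated, let $\lambda\in\Lambda^+$, and let $\alpha\in\Se$ satisfy $n_\alpha\ge1$. Then
\[
 \log\dim W(\psi_{\lambda,\sm})\ge\frac{n_\alpha}{8m_0}\log\frac{2\lambda_\alpha}{n_\alpha}.
\]
\end{prop}

\begin{proof}
Write $n=n_\alpha$ and $\psi=\psi_{\lambda,\sm}$. The evaluation module $V(\lambda)$ is a quotient of $W(\psi)$, so $\dim W(\psi)\ge\lambda_\alpha+1\ge(2\lambda_\alpha)^{1/2}$. This proves the assertion when $n<4m_0$. Assume now that $n\ge4m_0$, and put
\[
 r=\lfloor n/(4m_0)\rfloor,\qquad k=\lfloor\lambda_\alpha/(2r)\rfloor .
\]
Since $k+1\ge2\lambda_\alpha/n$ and $r\ge n/(8m_0)$, it suffices to construct $(k+1)^r$ linearly independent functionals on $W(\psi)$.

\smallskip
\emph{Step 1: functionals on $U(\g)$.}
Put $\p=\p_{n-1}$, so that $Y_\alpha\notin\p$. Let $Z=\{\beta\in\Se\mid Y_\beta\notin\p\}$. Then $\lambda_\beta\ge n$ for all $\beta\in Z$. Put $k_\alpha=k+m_0$, and $k_\beta=m_0$ for $\beta\in Z\setminus\{\alpha\}$. From $(r+1)m_0\le n/2$ and $rk\le\lambda_\alpha/2$, we get
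\begin{equation}\label{eq:room}
 \lambda_\beta-rk_\beta\ge m_0\quad\text{for all }\beta\in Z.
\end{equation}
Choose the following elements of $\cA(\g,\C)$.
\begin{itemize}
\item A matrix coefficient $\varphi$ of $V(\lambda)$ with $\bb$-weight $\lambda$, depth $0$ and $\varphi(1)=1$. It is $\beta$-finite for all $\beta\in\Se$.
\item An element $f$ with $\p$-weight $0$, depth $\alpha$ and $f(Y_\alpha)=1$. It exists because $Y_\alpha\notin U(\g)\p$, by the PBW Theorem.
\item For $\beta\in Z$, an element $\zeta_\beta$ with depth $0$, $\zeta_\beta(1)=1$, and $\bb_{\bar0}$-weight $\omega_\beta$, where $\omega_\beta(H_\beta)=1$. It is obtained from a functional on $U(\g)\otimes_{U(\bb_{\bar0})}\C_{\omega_\beta}$.
\end{itemize}
By Lemma~\ref{lem:finite} and \eqref{eq:room}, for each $\beta\in Z$ the elements
\begin{equation}\label{eq:finite}
 f^j\zeta_\beta^{k_\beta}\quad(0\le j\le k)\qquad\text{and}\qquad\varphi\,\zeta_\beta^{-rk_\beta}\qquad\text{are $\beta$-finite.}
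\end{equation}

\smallskip
\emph{Step 2: colliding points.}
An algebra homomorphism $\pi\colon A\to K$ induces a map $U(\g\otimes A)\to U(\g)\otimes K$. This gives an algebra homomorphism $\cA(\g,\C)\to\cA(\g\otimes A,K)$, which we denote by $u\mapsto u[\pi]$. It commutes with each $Y_\beta$, and it takes elements of $\q$-weight $\chi$ to elements of $(\q\otimes A)$-weight $\chi\otimes\pi$.

Since $\sm$ is non-isolated, it lies on an irreducible curve in $\operatorname{Spec}A$. Normalizing and completing this curve gives a homomorphism $\pi\colon A\to\cO$ that reduces to $\ev$ modulo $s$ and does not take values in $\C$ only. For $1\le i\le r$, let $\pi_i$ be the composite of $\pi$ with the substitution $s\mapsto is$. The $\pi_i$ are distinct homomorphisms, so they are linearly independent over $\C((s))$. Consider the products
\begin{equation}\label{eq:products}
 f^{j_1}[\pi_1]\dotsm f^{j_r}[\pi_r],\qquad0\le j_1,\dots,j_r\le k .
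\end{equation}
We have $f(Y_\alpha^j)=\delta_{j,1}$. Hence, on $U(Y_\alpha\otimes A)\cong S(A)$, these products restrict to distinct monomials in the linear forms $\pi_i$. So they are linearly independent over $\C((s))$.

Let $\cV$ be the set of $\cO$-valued elements in their $\C((s))$-span. Evaluation at a suitable finite subset of $U(\g\otimes A)$ embeds $\cV$ in a free $\cO$-module of finite rank. Thus $\cV$ is free of rank $(k+1)^r$. An element of $\cV$ with values in $s\cO$ lies in $s\cV$. Therefore the reduction $\bar\cV\subseteq\cA(\g\otimes A,\C)$ of $\cV$ modulo $s$ has dimension $(k+1)^r$. Its elements have $(\p\otimes A)$-weight $0$.

\smallskip
\emph{Step 3: the relations.}
Let $\Theta\in\cV$, with reduction $\bar\Theta$. The product $\varphi[\ev]\,\bar\Theta$ has $(\bb\otimes A)$-weight $\lambda\otimes\ev$. We claim that it is $\beta$-finite for all $\beta\in\Se$. If $\beta\notin Z$, this holds because $Y_\beta\bar\Theta=0$.

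Suppose that $\beta\in Z$. By \eqref{eq:finite}, each of the products \eqref{eq:products} becomes $\beta$-finite after multiplication by $\prod_i\zeta_\beta^{k_\beta}[\pi_i]$. The same is then true of $\Theta$. Reducing modulo $s$, we see that $\bar\Theta\,\zeta_\beta^{rk_\beta}[\ev]$ is $\beta$-finite. By \eqref{eq:finite} again, so is
\[
 \varphi[\ev]\,\bar\Theta=\big(\varphi\,\zeta_\beta^{-rk_\beta}\big)[\ev]\cdot\bar\Theta\,\zeta_\beta^{rk_\beta}[\ev].
\]
This proves the claim.

Thus, for each $\beta$, the element $\varphi[\ev]\,\bar\Theta$ generates a finite-dimensional $\fsl(2)$-module in which it is a highest weight vector of weight $\lambda_\beta$ (or zero). So it is annihilated by $Y_\beta^{\lambda_\beta+1}$. It therefore vanishes on the left ideal defining $W(\psi)$. Since $\varphi[\ev]$ is invertible, $\varphi[\ev]\,\bar\cV$ is a subspace of $W(\psi)^*$ of dimension $(k+1)^r$.
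\end{proof}

\begin{thm}\label{thm:main}
Let $\g$ be a basic Lie superalgebra or $\fsl(n,n)$, $n\ge2$, and let $\Sigma$ satisfy \eqref{eq:condition}. Let $A$ be generated by $d$ elements. There are constants $c=c(\g,\Sigma)>0$ and $C=C(\g,\Sigma,d)$ such that the following hold for all $\lambda\in\Lambda^+$.
\begin{enumerate}
\item For every $\psi\in(\h\otimes A)^*$ with $\psi|_\h=\lambda$, we have $\dim W(\psi)\le e^{C\Phi(\lambda)}$.
\item For every non-isolated maximal ideal $\sm$ of $A$, we have $\dim W(\psi_{\lambda,\sm})\ge e^{c\,\Phi(\lambda)}$.
\end{enumerate}
\end{thm}

\begin{proof}
Part (1) is Proposition~\ref{prop:upper}. For part (2), note that $W(\psi_{\lambda,\sm})\ne0$. If $\Phi(\lambda)>0$, apply Proposition~\ref{prop:lower} to the largest term of $\Phi(\lambda)$. This gives $c=1/(8m_0|\Se|)$.
\end{proof}

Some hypothesis on $\sm$ is needed in part (2). For $A=\C$, the local Weyl modules are generalized Kac modules, and their dimension is polynomially bounded in $|\lambda|$.

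\begin{cor}
Under the hypotheses of Theorem~\ref{thm:main}, we have $\dim W(\psi)\le e^{C|\lambda|}$. If $|\lambda|>0$ and $\sm$ is non-isolated, then $\log\dim W(\psi_{k\lambda,\sm})$ lies between two positive multiples of $k$ for all $k\ge1$. If $\g$ is a simple Lie algebra, then $\log\dim W(\psi_{\lambda,\sm})$ lies between two positive multiples of $|\lambda|$, uniformly in $\lambda$.
\end{cor}

\begin{proof}
The inequality $x\log(2y/x)\le y$ gives $\Phi(\lambda)\le|\lambda|$. We have $k\lambda\in\Lambda^+$, as one sees from $V(\lambda)^{\otimes k}$, and $\Phi(k\lambda)=k\Phi(\lambda)$. The subalgebra $\p_0$ preserves the highest weight line of $V(\lambda)$, so $n_\alpha=0$ forces $\lambda_\alpha=0$. Thus $\Phi(\lambda)>0$ whenever $|\lambda|>0$. For a simple Lie algebra, $\supp\alpha=\{\alpha\}$ for all $\alpha\in\Se$, and so $\Phi(\lambda)=|\lambda|\log2$.
\end{proof}

The last assertion fails for Lie superalgebras, as the following examples show.

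\begin{cor}\label{cor:contact}
Let $\g$ be $\osp(m,2)$ with $m\ge3$, $D(2,1;a)$, $F(4)$ or $G(3)$. Let $\Sigma$ be a distinguished system of simple roots, with highest root $\theta$, and let $\sm$ be non-isolated. For $\lambda\in\Lambda^+$ with $n=\lambda(H_\theta)\ge1$, the ratio
\[
 \frac{\log\dim W(\psi_{\lambda,\sm})}{n\log(2|\lambda|/n)}
\]
lies between two positive constants that depend only on $\g$ and $d$.
\end{cor}

\begin{proof}
In these cases, $\Se$ consists of $\theta$ and the even roots of $\Sigma$, and $\supp\theta=\Sigma$. No other element of $\Se$ has the odd simple root in its support. By Lemma~\ref{lem:support}, $n_\alpha=\min(\lambda_\alpha,n)$ for all $\alpha\in\Se$. So each term of $\Phi(\lambda)$ is at most $n\log(2|\lambda|/n)$. The term for which $\lambda_\alpha$ is largest equals $n\log(2\lambda_\alpha/n)$, where $\lambda_\alpha\ge\max(n,|\lambda|/|\Se|)$. It is therefore at least a fixed positive multiple of $n\log(2|\lambda|/n)$. Now apply Theorem~\ref{thm:main}.
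\end{proof}

\end{document}
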